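\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Map}{\mathsf{Map}(\M,\X)}
\newcommand{\cT}[1]{\mathcal{T}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
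\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\newcommand{\MainTheorem}{The connected component $\Y$ of $f_0$ in $\Map$ carries the structure of a compact K\"ahler Poisson manifold, for which the evaluation map
\[
\ev : \M\times\Y\to\X,\qquad (p,f)\mapsto f(p)
\]
is a finite \'etale Poisson morphism.}

\begin{document}

\title{Global Weinstein splitting via the space of maps from a leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Druel, Pereira, Pym and Touzet that a compact K\"ahler Poisson manifold splits, up to a finite \'etale cover, along any compact symplectic leaf with finite fundamental group. The complementary factor is found as a component of the space of holomorphic maps from the universal cover of the leaf, and its compactness follows from the mean value inequality for one plurisubharmonic function.
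\end{abstract}

\section{Introduction}

Weinstein's splitting theorem~\cite{Weinstein} describes a Poisson manifold, near any point, as the product of a piece of the symplectic leaf through that point and a transverse Poisson manifold. In the $C^\infty$ category these local products need not fit together, even when the leaf is compact and simply connected. Druel, Pereira, Pym and Touzet discovered that on a compact K\"ahler manifold they do:

\begin{theorem}[{\cite[Theorem 1.1]{DPPT}}]\label{thm:DPPT}
Suppose that a compact K\"ahler Poisson manifold $(\X,\pi)$ has a compact symplectic leaf $\bL$ with $\pi_1(\bL)$ finite, and let $\M$ be the universal cover of $\bL$. Then $\X$ is the target of a finite \'etale Poisson morphism $\M\times\Y\to\X$, for some compact K\"ahler Poisson manifold $\Y$.
\end{theorem}

Poisson structures are holomorphic in this paper, and manifolds are connected. We write $f_0:\M\to\X$ for the covering $\M\to\bL$ followed by the inclusion, and $\Map$ for the space of holomorphic maps $\M\to\X$ with the topology of uniform convergence.

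Our purpose is to give a simpler proof of Theorem~\ref{thm:DPPT}. The idea is that the factor $\Y$ and the covering map can be written down at the outset. We prove the following more precise statement, under the same hypotheses.

\begin{theorem}\label{thm:main}
\MainTheorem
\end{theorem}

The proof is completed in Section~\ref{sec:splitting}, and has three steps. In Section~\ref{sec:subcal}, a holomorphic two-form provides an atlas of compatible Weinstein charts on $\X$. In Section~\ref{sec:local}, analytic continuation of these charts along $\M$ shows that $\ev$ is a local biholomorphism. In Section~\ref{sec:compact}, we prove that $\Y$ is compact. For this we observe that each $f\in\Y$ has volume-preserving local inverses $s$, defined on balls of a fixed size. After adding a multiple of a K\"ahler potential, $\log|\dd s|^2$ becomes plurisubharmonic, and its mean value is bounded because the class of the pulled-back K\"ahler form does not depend on $f$.

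The proof in \cite{DPPT} also starts from a two-form, and splits $\cT{\X}$ into two foliations with the help of gauge transformations of Poisson structures. It then applies Pereira's global stability theorem~\cite{Pereira} to make all leaves of one foliation compact, and builds a flat connection on the holonomy groupoid. Lieberman's theory of automorphism groups~\cite{Lieberman} is used twice, first to remove the holonomy and then to remove the monodromy. Further cases of global splitting were obtained in \cite{DPPT2}. Recently, the two-summand case of Beauville's conjecture~\cite{Beauville} on split tangent bundles was proved in \cite{OpenAI}, using Ivashkovich's extension theorem for meromorphic maps and a boundary continuation argument. That result splits the universal cover of $\X$, and a finiteness theorem such as Lieberman's is still needed to reach a finite cover.

We use none of these results: the estimate of Section~\ref{sec:compact} takes the place of global stability, of the holonomy groupoid and of both appeals to Lieberman's theory. Besides Hodge theory and textbook facts such as the theorems of Darboux and Frobenius, we need only the Bochner--Montgomery theorem that the automorphisms of a compact complex manifold form a Lie group. Since the estimate uses the volume form on the leaves, it does not recover the result on arbitrary foliations with a compact leaf of finite holonomy in \cite[Theorem 1.4]{DPPT}.

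Several ideas are borrowed. Section~\ref{sec:subcal} is a shortened form of \cite[Section 2]{DPPT}. The use of Hodge symmetry and of a constant characteristic polynomial comes from there, the former going back to work of Druel and of Loray--Pereira--Touzet~\cite{LPT}. The notion of a subcalibration and the resulting splitting of $\pi$ are due to Frejlich and M\u{a}rcu\c{t}, as reported in \cite{DPPT}. The first half of Lemma~\ref{lem:local} is a version of Reeb's local stability theorem, and the second half checks by hand what could be read off from Douady's theory~\cite{Douady}. The differential inequality in Section~\ref{sec:compact} is of Chern--Lu type~\cite{Lu}, and absorbing its curvature term into a potential is the device of the second-order estimate of Aubin and Yau~\cite{Aubin78,Yau}. The compactness statement itself is analogous to the theorem of Fujiki and Lieberman~\cite{Fujiki,Lieberman} on automorphisms fixing a K\"ahler class.

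\section{Subcalibrations and split charts}
\label{sec:subcal}

From now on, $(\X,\pi)$ and $\bL$ are as in Theorem~\ref{thm:DPPT}, and $\omega$ is a K\"ahler form on $\X$. We set
\[
m=2k=\dim\bL,\qquad q=\dim\X-m.
\]
If $m=0$ then $\Map=\X$ and there is nothing to prove, so we assume that $m>0$. Contraction into $\pi$ and into a two-form $\sigma$ gives maps $\pi^\sharp:\Omega^1_\X\to\cT{\X}$ and $\sigma^\flat:\cT{\X}\to\Omega^1_\X$. Along $\bL$, the bivector $\pi$ is a nondegenerate section $\pi_\bL$ of $\wedge^2\cT{\bL}$, and the symplectic form $\eta$ of $\bL$ is defined by $\eta^\flat=(\pi_\bL^\sharp)^{-1}$. The pullback of a form to $\bL$ is denoted by $|_\bL$.

\subsection{A two-form that is nondegenerate on the leaf}

\begin{lemma}\label{lem:hodge}
There is a holomorphic two-form $\tau$ on $\X$ such that $\tau|_\bL$ is nondegenerate.
\end{lemma}

\begin{proof}
The $(0,2)$-form $\beta:=\iota_\pi(\omega^2)$ is $\bar\partial$-closed, since $\pi$ is holomorphic and $\omega$ is closed. By Hodge theory, there is a holomorphic two-form $\tau$ such that $\beta-\bar\tau$ is $\bar\partial$-exact.

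At a point of $\bL$, choose a basis $e_1,\dots,e_m$ of $\cT{\bL}$ with $\pi=\sum_j e_{2j-1}\wedge e_{2j}$. Let $e^1,\dots,e^m$ be the dual basis, and write $\omega|_\bL=\sum_a e^a\wedge\alpha_a$, where the $\alpha_a$ have type $(0,1)$. Then
\[
\eta=\pm\sum_j e^{2j-1}\wedge e^{2j},\qquad \beta|_\bL=\pm2\sum_j\alpha_{2j-1}\wedge\alpha_{2j}.
\]
Thus $\eta^k\wedge\beta^k=c\,\omega^m$ on $\bL$, with $c\neq0$ depending only on $k$. By Stokes' theorem,
\[
\int_\bL\eta^k\wedge\bar\tau^k=\int_\bL\eta^k\wedge\beta^k=c\int_\bL\omega^m\neq0.
\]
Hence the holomorphic function $(\tau|_\bL)^k/\eta^k$ on the compact manifold $\bL$ is a nonzero constant.
\end{proof}

\subsection{Splitting the tangent bundle}

One polynomial substitution turns $\tau$ into a \defn{subcalibration}, i.e.~a closed two-form $\sigma$ for which $\pi^\sharp\sigma^\flat$ is a projection.

\begin{proposition}\label{prop:split}
There are a holomorphic splitting $\cT{\X}=\cF\oplus\cG$ and a holomorphic two-form $\sigma$ on $\X$ with kernel $\cG$, with the following properties:
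\begin{enumerate}
\item Along $\bL$ we have $\cF=\cT{\bL}$, and $\sigma|_\bL=\eta$.
\item We have $\pi=\pi_\cF+\pi_\cG$, where $\pi_\cF\in\wedge^2\cF$ is inverse to $\sigma|_\cF$ and $\pi_\cG\in\wedge^2\cG$.
\item Near each point of $\X$ there are coordinates $(z,w)\in\CC^m\times\CC^q$ in which $\cF=\ker\dd w$, $\cG=\ker\dd z$ and $\sigma=\sum_j\dd z_{2j-1}\wedge\dd z_{2j}$.
\end{enumerate}
\end{proposition}

We call the coordinate systems in part 3 \defn{split charts}.

\begin{proof}
Put $\theta:=\pi^\sharp\tau^\flat$. The coefficients of its characteristic polynomial are holomorphic functions on $\X$, so they are constant. At a point of $\bL$, the operator $\theta$ takes values in $\cT{\bL}$, and it is invertible on $\cT{\bL}$ by Lemma~\ref{lem:hodge}. The characteristic polynomial is therefore $t^q\chi(t)$ with $\deg\chi=m$ and $\chi(0)\neq0$. This gives complementary subbundles
\[
\cF:=\ker\chi(\theta),\qquad\cG:=\ker\theta^q
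\]
of ranks $m$ and $q$. Choose a polynomial $r$ with $t\,r(t)\equiv1$ modulo $\chi$ and $r(t)\equiv0$ modulo $t^q$, and define
\[
\sigma^\flat:=\tau^\flat\,r(\theta).
\]
Each product $\tau^\flat\pi^\sharp\tau^\flat\cdots\pi^\sharp\tau^\flat$ is a palindrome in an odd number of skew maps, hence is skew. So $\sigma$ is a holomorphic two-form. By construction, $\sigma^\flat$ vanishes on $\cG$, and $\pi^\sharp\sigma^\flat=\theta\,r(\theta)$ is the identity on $\cF$.

It follows that $\sigma$ has kernel $\cG$, that $\sigma^\flat$ maps $\cF$ isomorphically onto the annihilator $\Ann\cG$, and that $\pi^\sharp:\Ann\cG\to\cF$ is the inverse map. In particular $\pi(\Ann\cG,\Ann\cF)=0$, and part 2 follows. Along $\bL$, the bundle $\cF$ lies in the image $\cT{\bL}$ of $\pi^\sharp$ and has the same rank, which gives part 1.

Since $\X$ is compact K\"ahler, $\sigma$ is closed. By Darboux's theorem for closed two-forms of constant rank, we have locally $\sigma=\sum_j\dd z_{2j-1}\wedge\dd z_{2j}$, where $\dd z_1,\dots,\dd z_m$ is a frame of $\Ann\cG$. Let $v_1,\dots,v_m$ be the dual frame of $\cF$. Applying $\pi^\sharp\sigma^\flat$ to it, we find
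\[
v_{2j-1}=\pi^\sharp\dd z_{2j},\qquad v_{2j}=-\pi^\sharp\dd z_{2j-1}.
\]
So the Hamiltonian vector fields of the $z_a$ span $\cF$, and the brackets $\{z_a,z_b\}$ are constant. By the Jacobi identity these vector fields commute. The Frobenius theorem now provides functions $w_1,\dots,w_q$ with $\cF=\ker\dd w$, and $(z,w)$ is a split chart.
\end{proof}

\section{The space of parametrized leaves}
\label{sec:maps}

We fix $\cF$, $\cG$ and $\sigma$ as in Proposition~\ref{prop:split}. Because $\pi_1(\bL)$ is finite, $\M$ is compact. It carries the K\"ahler form $\omega_0:=f_0^*\omega$ and the symplectic form $f_0^*\sigma$, which we again call $\eta$.

\begin{definition}
A \defn{parametrized leaf} is a holomorphic map $f:\M\to\X$ that is tangent to $\cF$ and satisfies $f^*\sigma=\eta$.
\end{definition}

For example, $f_0$ is a parametrized leaf. Any parametrized leaf is a local biholomorphism from $\M$ to a leaf of the foliation $\cF$. As $\M$ is compact, it is a covering map onto that leaf.

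\subsection{Local products}
\label{sec:local}

The Bochner--Montgomery theorem~\cite{BM} states that the biholomorphisms of a compact complex manifold, with the topology of uniform convergence, form a Lie group whose Lie algebra consists of the holomorphic vector fields. Our manifold $\M$ has no nonzero such vector field. Indeed, $\eta$ identifies them with holomorphic one-forms, which are closed since $\M$ is compact K\"ahler, exact since $\M$ is simply connected, and therefore zero. Thus \emph{the automorphism group of $\M$ is discrete}.

\begin{lemma}\label{lem:local}
Let $f$ be a parametrized leaf. There are a ball $\B\subset\CC^q$ centred at $0$ and a local biholomorphism $\Phi:\M\times\B\to\X$ such that, writing $\Phi_b:=\Phi(\cdot,b)$, the following hold:
\begin{enumerate}
\item $\Phi_0=f$, the differential of $\Phi$ takes $\cT{\M}$ to $\cF$ and $\cT{\B}$ to $\cG$, and $\Phi^*\sigma=\eta$. In particular, each $\Phi_b$ is a parametrized leaf.
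\item The map $b\mapsto\Phi_b$ is a homeomorphism from $\B$ onto an open subset of $\Map$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the germs, at points of $\M\times\{0\}$, of local biholomorphisms from $\M\times\CC^q$ to $\X$ that extend $f$ and take the two tangent factors to $\cF$ and $\cG$. Suppose that $f$ maps a connected open set $\U\subset\M$ into a split chart. Then $w\circ f$ has a constant value $w_0$ on $\U$, and at each point of $\U\times\{0\}$ the germs in question are exactly the maps
\begin{equation}\label{eq:germ}
(p,b)\mapsto\big(z(f(p)),\,h(b)\big),
\end{equation}
where $h:(\CC^q,0)\to(\CC^q,w_0)$ is an invertible germ. These germs therefore form a locally constant sheaf of nonempty sets on $\M$. It has a global section because $\M$ is simply connected. Since $\M$ is compact, the section is represented by a map $\Phi$ on $\M\times\B$ for some ball $\B$. Formula \eqref{eq:germ} gives $\Phi^*\sigma=\eta$, which proves part 1.

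For part 2, consider the local biholomorphism
\[
\Psi:\M\times\M\times\B\to\M\times\X,\qquad(p,p',b)\mapsto\big(p,\Phi(p',b)\big).
\]
It maps the compact set $\{(p,p,0):p\in\M\}$ bijectively onto the graph of $f$, so it restricts to a biholomorphism between neighbourhoods of these two sets. For $g\in\Map$ close to $f$, we may thus write
\[
\Psi^{-1}(p,g(p))=\big(p,a_g(p),b_g(p)\big).
\]
The maps $a_g:\M\to\M$ and $b_g:\M\to\B$ are holomorphic and depend continuously on $g$, and $a_f=\id$. By the maximum principle, $b_g$ is constant. For $g$ close enough to $f$, Cauchy's estimates show that $a_g$ is a local biholomorphism. It is then an automorphism, since $\M$ is compact and simply connected, and by discreteness $a_g=\id$ for $g$ near $f$. This says that $g=\Phi_{b_g}$. Conversely, $b_{\Phi_b}=b$ for small $b$. So $b\mapsto\Phi_b$ and $g\mapsto b_g$ are mutually inverse continuous maps near $0$ and $f$, and it remains to shrink $\B$.
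\end{proof}

Recall that $\Y$ denotes the connected component of $f_0$ in $\Map$.

\begin{corollary}\label{cor:etale}
Every element of $\Y$ is a parametrized leaf, and $\Y$ is a complex manifold of dimension $q$. The map $\ev:\M\times\Y\to\X$ is a local biholomorphism that takes $\cT{\M}$ to $\cF$ and $\cT{\Y}$ to $\cG$, and satisfies $\ev^*\sigma=\eta$.
\end{corollary}

\begin{proof}
The parametrized leaves form a closed subset of $\Map$, since uniform convergence of holomorphic maps implies convergence of their derivatives. By Lemma~\ref{lem:local} this subset is also open, so it contains $\Y$, and the maps $b\mapsto\Phi_b$ give charts on $\Y$. A transition map $b\mapsto b'$ is continuous and satisfies $\Phi(p,b)=\Phi'(p,b')$ for any fixed $p$. Inverting $\Phi'$ locally, we see that it is holomorphic. In each chart, $\ev$ is the map $\Phi$.
\end{proof}

\subsection{Compactness}
\label{sec:compact}

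We write $\ddc:=\sqrt{-1}\,\partial\bar\partial$, and recall two standard facts about the fixed compact K\"ahler manifold $(\M,\omega_0)$.

The first is Green's formula~\cite[Theorem 4.13]{Aubin98}. There is an integrable kernel $K\geq0$, with $\int_\M K(p,\cdot)\,\omega_0^m$ independent of $p$, such that the mean value of any smooth real function $u$ equals
\begin{equation}\label{eq:green}
u(p)+\int_\M K(p,\cdot)\,(\tr_{\omega_0}\ddc u)\,\omega_0^m\qquad\text{for every }p\in\M.
\end{equation}

The second concerns curvature. A nowhere vanishing holomorphic section $\xi$ of a Hermitian holomorphic bundle with Chern curvature $\Theta$ satisfies
\[
\ddc\log|\xi|^2\geq-\frac{\langle\sqrt{-1}\,\Theta\xi,\xi\rangle}{|\xi|^2}.
\]
By compactness of $\M$, there is a constant $A>0$ such that the curvature of $\cT{\M}$ satisfies $\langle\sqrt{-1}\,\Theta v,v\rangle\leq A|v|^2\omega_0$ for all tangent vectors $v$. If $s$ is a holomorphic immersion of an open subset of $\CC^m$ into $\M$, we may take for $\xi$ the section $\dd s=(\partial s/\partial z_1,\dots,\partial s/\partial z_m)$ of $(s^*\cT{\M})^{\oplus m}$. This gives
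\begin{equation}\label{eq:curvature}
\ddc\log|\dd s|^2\geq-A\,s^*\omega_0.
\end{equation}

\begin{proposition}\label{prop:compact}
The manifold $\Y$ is compact.
\end{proposition}

\begin{proof}
Since $\Y$ is closed in the space of continuous maps $\M\to\X$, the Arzel\`a--Ascoli theorem reduces us to bounding $|\dd f_p|$ uniformly in $f\in\Y$ and $p\in\M$. The symbol $\lesssim$ will denote an inequality up to a constant factor independent of $f$ and $p$. Note that $f$ is joined to $f_0$ by a path in $\Y$, so the K\"ahler forms $f^*\omega$ and $\omega_0$ are cohomologous.

\medskip\noindent\emph{Step 1: inverting $f$ on a ball of fixed size.}
On $\CC^m$, put $\varepsilon:=\ddc|z|^2$ and $\eta_0:=\sum_j\dd z_{2j-1}\wedge\dd z_{2j}$. Cover $\X$ by finitely many compact sets, each contained in a split chart, and consider in these charts the maps $\zeta\mapsto(z(x)+\zeta,w(x))$. They provide a ball $\D\subset\CC^m$ centred at $0$ and a constant $C$ with the following property: for every $x\in\X$, there is an embedding $\jmath$ of $\D$ into the leaf of $\cF$ through $x$ such that
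\begin{equation}\label{eq:plaque}
\jmath(0)=x,\qquad\jmath^*\sigma=\eta_0,\qquad C^{-1}\varepsilon\leq\jmath^*\omega\leq C\varepsilon.
\end{equation}

Take $x=f(p)$. As $f$ is a covering of this leaf, $\jmath$ lifts to a holomorphic map
\[
s:\D\to\M,\qquad f\circ s=\jmath,\qquad s(0)=p.
\]
This map is injective because $\jmath$ is, and it satisfies $s^*\eta=\eta_0$. Now $\varepsilon^m$ is a constant multiple of $\eta_0^k\wedge\bar\eta_0^k$, while $\eta^k\wedge\bar\eta^k$ is a fixed volume form on $\M$. Therefore
\begin{equation}\label{eq:jacobian}
\varepsilon^m\lesssim s^*\omega_0^m,
\end{equation}
i.e.~the Jacobian of $s$ is uniformly bounded below. By Cramer's rule, a bound on $\dd s_0$ yields a bound on its inverse, and hence on $\dd f_p=\dd\jmath_0\circ(\dd s_0)^{-1}$. It thus suffices to bound the value at $0$ of the function
\[
E:=|\dd s|^2=\tr_\varepsilon s^*\omega_0.
\]

\medskip\noindent\emph{Step 2: two integral bounds.}
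By \eqref{eq:plaque} we have $\varepsilon\leq C\,s^*f^*\omega$. Since $s$ is injective,
\begin{equation}\label{eq:energy}
\int_\D E\,\varepsilon^m=m\int_\D s^*\omega_0\wedge\varepsilon^{m-1}\lesssim\int_\M\omega_0\wedge(f^*\omega)^{m-1}=\int_\M\omega_0^m.
\end{equation}
Next, the $\partial\bar\partial$-lemma gives a smooth real function $u$ on $\M$ with
\[
\omega_0=f^*\omega+\ddc u,\qquad\min u=0.
\]
Then $\tr_{\omega_0}\ddc u\leq m$, so \eqref{eq:green}, applied at a point where $u$ vanishes, bounds the mean value of $u$ independently of $f$. Using \eqref{eq:jacobian} and the injectivity of $s$, we get
\begin{equation}\label{eq:potential}
\int_\D(u\circ s)\,\varepsilon^m\lesssim\int_\M u\,\omega_0^m\lesssim1.
\end{equation}

\medskip\noindent\emph{Step 3: the mean value inequality.}
The function
\[
\psi:=\log E+A\,\big(u\circ s+C|z|^2\big)
\]
is plurisubharmonic on $\D$. Indeed, by \eqref{eq:curvature} and \eqref{eq:plaque},
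\[
\ddc\psi\geq-A\,s^*\omega_0+A\,(s^*\omega_0-\jmath^*\omega+C\varepsilon)\geq0.
\]
Hence $\psi(0)$ is at most the average of $\psi$ over $\D$. Since $u\geq0$ and $\log E\leq E$, we conclude from \eqref{eq:energy} and \eqref{eq:potential} that
\[
\log E(0)\leq\psi(0)\leq\frac{\int_\D\big(E+A\,u\circ s+AC|z|^2\big)\,\varepsilon^m}{\int_\D\varepsilon^m}\lesssim1.\qedhere
\]
\end{proof}

\section{Global Weinstein splitting}
\label{sec:splitting}

We can now prove Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:DPPT}.

\begin{theorem*}
\MainTheorem
\end{theorem*}

\begin{proof}
By Corollary~\ref{cor:etale} and Proposition~\ref{prop:compact}, $\ev$ is a local biholomorphism between compact connected manifolds, so it is a finite \'etale cover. The form $\ev^*\omega$ is K\"ahler, and restricts to a K\"ahler form on any slice $\{p\}\times\Y$.

By Corollary~\ref{cor:etale} and part 2 of Proposition~\ref{prop:split}, the pullback of $\pi$ to $\M\times\Y$ is $\pi_\M+\pi'$, where $\pi_\M$ is the inverse of $\eta$ and the bivector $\pi'$ is tangent to the factor $\Y$. For each $y\in\Y$, the restriction of $\pi'$ to $\M\times\{y\}$ is a holomorphic map from the compact manifold $\M$ to the vector space $\wedge^2T_y\Y$, so it is constant. Thus $\pi'$ comes from a holomorphic bivector $\pi_\Y$ on $\Y$. The Jacobi identity for $\pi_\M+\pi_\Y$, applied to functions pulled back from $\Y$, shows that $\pi_\Y$ is Poisson. Hence $\ev$ is a Poisson morphism for the product structure.
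\end{proof}

We end by locating the role of the hypotheses in this argument.

\begin{remark}
Section~\ref{sec:subcal} applies to any compact symplectic leaf. The finiteness of $\pi_1(\bL)$ serves only to make $\M$ both compact and simply connected. Simple connectivity is used in Section~\ref{sec:local}, to continue the germs \eqref{eq:germ} and to see that $\M$ has no automorphisms or other holomorphic self-maps near the identity. It plays no further part in the estimate of Section~\ref{sec:compact}.
\end{remark}

\begin{example}
The mapping torus mentioned in \cite[Section 4]{DPPT} shows that Proposition~\ref{prop:compact} needs the K\"ahler form, even when split charts exist. Let $a$ be a symplectic automorphism of infinite order of a K3 surface $\M$, and let $\X$ be the quotient of $\M\times\CC^*$ by $(p,t)\mapsto(a(p),2t)$. The symplectic form of $\M$ and its inverse descend to $\X$, and the conclusions of Proposition~\ref{prop:split} and Corollary~\ref{cor:etale} hold. However, $\Y$ consists of the pairwise distinct maps $p\mapsto[p,t]$ with $t\in\CC^*$, so it is the noncompact curve $\CC^*$.
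\end{example}

\end{document}
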